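\documentclass[10pt,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A Short Proof of the Nearly Optimal Bound for Orthogonal Least Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short, self-contained proof of a theorem of Wen, Wang and Zhang: if $\bA$ has unit $\ell_2$-norm columns and satisfies the restricted isometry property (RIP) with
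$$
\delta_{K+1}<\frac{1}{\sqrt{K+1}},
$$
then orthogonal least squares (OLS) recovers every $K$-sparse vector $\bx$ from $\by=\bA\bx$ in $K$ iterations. An exchange argument turns a first error in any iteration into an error in the first iteration for another signal. One application of the RIP rules out the latter. The proof involves no projected columns and no case distinction on $K$ or on the iteration number. A few more lines give the optimal constants of Kim, Wang and Shim.
\end{abstract}

\section{Introduction}

\IEEEPARstart{O}{rthogonal} least squares (OLS)~\cite{chen,rebollo} is a greedy method for solving
\begin{equation}
\by=\bA\bx,
\end{equation}
where the matrix $\bA\in\mathbb{R}^{m\times n}$ is known and $\bx\in\mathbb{R}^n$ is $K$-sparse, meaning that no more than $K$ of its entries are nonzero. It collects columns of $\bA$ one at a time, always taking a column that gives the best least squares fit to $\by$ together with those already collected (Table~\ref{tab:ols}). Its relative, orthogonal matching pursuit (OMP)~\cite{pati}, takes instead a column whose inner product with the current residual is largest in magnitude. For columns of unit norm, the two rules agree in the first iteration.

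Guarantees for both methods are often stated through the restricted isometry property (RIP)~\cite{candes}. The isometry constant $\delta_K$ of $\bA$ is the least $\delta\geq0$ for which
\begin{equation}\label{eq:rip}
(1-\delta)\|\bu\|_2^2\leq\|\bA\bu\|_2^2\leq(1+\delta)\|\bu\|_2^2
\end{equation}
holds for every $K$-sparse $\bu$. Wang and Li~\cite{wangli} showed that, for unit-norm columns, OLS succeeds when $\delta_{K+1}<1/(\sqrt K+2)$. Our purpose is to give a simple proof of the following improvement, the main theorem of~\cite{wwz}.

\begin{theorem}[Wen, Wang and Zhang~\cite{wwz}]\label{thm:main}
Suppose that the columns of $\bA$ have unit $\ell_2$-norm and that
\begin{equation}\label{eq:cond}
\delta_{K+1}<\frac{1}{\sqrt{K+1}}.
\end{equation}
Let $\bx$ be any $K$-sparse vector and let $T$ be its support. Then OLS applied to $\by=\bA\bx$ recovers $T$ and $\bx$ within $K$ iterations: $T^{|T|}=T$ and $\bx^K=\bx$.
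\end{theorem}

\begin{table}[t]
\centering
\caption{The OLS Algorithm (Ties May Be Broken Arbitrarily)}
\label{tab:ols}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ll}
\hline
\textbf{Input} & $\bA$, $\by$, $K$.\\
\textbf{Start} & $T^0=\emptyset$, $\bx^0=\mathbf{0}$, $\br^0=\by$.\\
\textbf{For} & $k=0,\dots,K-1$:\\
& let $t^{k+1}$ be an $i$ minimizing $\|\bP^\perp_{T^k\cup\{i\}}\by\|_2$;\\
& set $T^{k+1}=T^k\cup\{t^{k+1}\}$;\\
& let $\bx^{k+1}$ minimize $\|\by-\bA\bu\|_2$\\
& \quad over all $\bu$ with $\supp(\bu)\subseteq T^{k+1}$;\\
& set $\br^{k+1}=\by-\bA\bx^{k+1}$.\\
\textbf{Output} & $T^K$, $\bx^K$.\\
\hline
\end{tabular}
\end{table}

Condition~\eqref{eq:cond} had been obtained for OMP by Mo~\cite{mo}. Kim, Wang and Shim later found the exact threshold for OLS. They proved the next theorem and showed that its constants cannot be increased.

\begin{theorem}[Kim, Wang and Shim~\cite{kws}]\label{thm:sharp}
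Theorem~\ref{thm:main} remains true when~\eqref{eq:cond} is replaced by
\begin{equation}\label{eq:sharp}
\delta_{K+1}<
\begin{cases}
4/(K+4), & K\in\{2,3\},\\
1/\sqrt K, & \text{otherwise.}
\end{cases}
\end{equation}
\end{theorem}

The proofs in~\cite{wwz,kws} project the columns of $\bA$ away from those already selected, normalize them again, and estimate their correlations with the residual. We bypass all three operations by examining the fit \emph{after} a selection has been made. The proof of Theorem~\ref{thm:main} then comes down to two displays, \eqref{eq:exchange} and~\eqref{eq:chain}, and relies on no result from the literature.

Section~\ref{sec:pre} records the elementary facts that we use. Section~\ref{sec:main} compares the argument with earlier ones and proves both theorems. Section~\ref{sec:dis} discusses columns of unequal norm and the scope of the method.

\section{Preliminaries}\label{sec:pre}

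We write $\bA_i$ for the $i$-th column of $\bA$ and $\bA'$ for its transpose. For an index set $S$, the symbols $\bA_S$ and $\bu_S$ denote the columns and entries indexed by $S$, and $\bP_S^\perp$ is the orthogonal projector whose kernel is $\operatorname{span}(\bA_S)$. Thus $\|\bP_S^\perp\by\|_2$ is the distance from $\by$ to $\operatorname{span}(\bA_S)$, and $\br^k=\bP^\perp_{T^k}\by$. Throughout, $T=\supp(\bx)$ and $|T|\leq K$.

\subsection{Observations}\label{sec:obs}

First, if $\|\bA_i\|_2=1$, then Pythagoras' theorem gives
\begin{equation}\label{eq:pyth}
\|\bv-\langle\bA_i,\bv\rangle\bA_i\|_2^2=\|\bv\|_2^2-\langle\bA_i,\bv\rangle^2
\end{equation}
for every $\bv\in\mathbb{R}^m$.

Second, suppose that $\delta_{K+1}<1$, so that any $K+1$ or fewer columns are linearly independent. Then exact recovery follows, as usual, from the implication
\begin{equation}\label{eq:goal}
T^k\subsetneq T\quad\Longrightarrow\quad t^{k+1}\in T.
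\end{equation}
Indeed, when $T^k\subsetneq T$, the residual $\br^k=\bA(\bx-\bx^k)$ is a nonzero combination of columns, so some column is not orthogonal to it. Adding that column shortens the residual, while repeating an index does not. Hence $t^{k+1}\notin T^k$, and~\eqref{eq:goal} gives $T^{|T|}=T$ by induction. From then on, $\bx$ is the unique least squares solution.

\subsection{A Lemma}

The RIP enters in its standard operator norm form (see, e.g., \cite{needell}).

\begin{lemma}\label{lem:rip}
If $\supp(\bz)\subseteq W$, $|W|\leq K+1$ and $\bc=\bA'\bA\bz$, then
$$
\|\bc_W-\bz_W\|_2\leq\delta_{K+1}\|\bz\|_2 .
$$
\end{lemma}
\begin{proof}
This restates~\eqref{eq:rip}; Appendix~\ref{app:rip} has the verification.
\end{proof}

\section{Main Analysis}\label{sec:main}

\subsection{Connection to Existing Analyses}

Both~\cite{wwz} and~\cite{kws} begin by rewriting the OLS rule as the maximization of the score
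$$
|\langle\bA_i,\br^k\rangle|\,/\,\|\bP^\perp_{T^k}\bA_i\|_2 .
$$
Both use the RIP of the projected matrix $\bP^\perp_{T^k}\bA$~\cite{li}, a lower bound for the best score inside $T$, and an upper bound for the scores outside $T$. In~\cite{wwz}, the upper bound requires a parametrized version of an identity of Mo~\cite{mo}, an estimate of the denominator derived from an angle inequality of Chang and Wu~\cite{chang}, and separate treatment of $k=0$ and $k\geq1$.

The argument of~\cite{kws}, the simplest earlier proof known to us, dispenses with the lower estimate of the denominator. It applies the projected RIP to two test vectors when $\delta_{K+1}\leq1/2$. Since~\eqref{eq:cond} ensures this only for $K\geq3$, a separate argument is needed for small $K$, even for Theorem~\ref{thm:main}. The proof below needs neither the score, nor the projected RIP, nor the two bounds, and it treats all $k$ and $K$ alike.

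For OMP, it is enough to study the first iteration, because iteration $k+1$ is a first iteration for the signal $\bx-\bx^k$. As~\cite[Section~III-A]{wwz} points out, this is not so for OLS. Our observation is that the reduction works with a different signal. At the first wrong selection, one should take the restriction of $\bx-\bx^{k+1}$ to $T$.

This reduction has a precedent. Tropp's exact recovery condition~\cite{tropp} characterizes success of the first iteration for all signals supported in $T$. Soussen, Gribonval, Idier and Herzet~\cite{soussen} showed, by analyzing the projected columns, that this condition also suffices for all iterations of OLS; see also Foucart~\cite{foucart}. Theorem~\ref{thm:main} could therefore be assembled from those results and~\cite{mo}. Here a direct exchange of one column replaces the passage through Tropp's condition, and the Cauchy--Schwarz inequality replaces Mo's identity. The device of deleting a column while freezing the other coefficients is familiar from Zhang's forward-backward algorithm~\cite{zhang}. Comparing $\bA'\bA\bz$ with $\bz$ underlies the OMP analysis of Davenport and Wakin~\cite{davenport}.

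\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first show that the index chosen by OLS is a valid first choice for some signal supported in $T$.

\begin{proposition}\label{prop:exchange}
Let $\bA$ have unit $\ell_2$-norm columns, let $T^k\subsetneq T$, and put $j=t^{k+1}$. Then there is a vector $\bz\neq\mathbf{0}$ with $\supp(\bz)\subseteq T$ such that $\bc=\bA'\bA\bz$ satisfies $|c_i|\leq|c_j|$ for all $i$.
\end{proposition}

\begin{proof}
Write $\br^{k+1}=\by-\bA\bu-b\bA_j$ with $\supp(\bu)\subseteq T^k$ and $b\in\mathbb{R}$, and set $\bz=\bx-\bu$. This vector is supported in $T$, and it is nonzero because it agrees with $\bx$ on $T\setminus T^k$. Since $\br^{k+1}=\bA\bz-b\bA_j$ is orthogonal to $\bA_j$, we have $b=c_j$.

For any $i$, the vector $\bA\bz-c_i\bA_i$ differs from $\by$ by an element of $\operatorname{span}(\bA_{T^k\cup\{i\}})$. By the choice of $j$, it is no shorter than $\br^{k+1}$. With~\eqref{eq:pyth}, this reads
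\begin{equation}\label{eq:exchange}
\begin{aligned}
\|\bA\bz\|_2^2-c_i^2&=\|\bA\bz-c_i\bA_i\|_2^2\\
&\geq\|\bA\bz-c_j\bA_j\|_2^2=\|\bA\bz\|_2^2-c_j^2 .
\end{aligned}
\end{equation}
Hence $|c_i|\leq|c_j|$.
\end{proof}

Now suppose that~\eqref{eq:goal} fails, so that $T^k\subsetneq T$ and $j=t^{k+1}\notin T$. Take $\bz$ and $\bc$ from Proposition~\ref{prop:exchange}. Since $z_j=0$, Lemma~\ref{lem:rip} with $W=T\cup\{j\}$ gives
\begin{equation}\label{eq:chain}
\begin{aligned}
\delta_{K+1}^2\|\bz\|_2^2
&\geq c_j^2+\sum_{i\in T}(z_i-c_i)^2\\
&\overset{(a)}{\geq}\sum_{i\in T}\left(\frac{c_i^2}{K}+(z_i-c_i)^2\right)
\overset{(b)}{\geq}\frac{\|\bz\|_2^2}{K+1}.
\end{aligned}
\end{equation}
Here (a) holds because $\sum_{i\in T}c_i^2\leq Kc_j^2$, and (b) is the Cauchy--Schwarz inequality applied to
$$
z_i=\sqrt K\cdot\frac{c_i}{\sqrt K}+1\cdot(z_i-c_i).
$$
As $\bz\neq\mathbf{0}$, inequality~\eqref{eq:chain} contradicts~\eqref{eq:cond}. Thus~\eqref{eq:goal} holds, and Theorem~\ref{thm:main} is proved. \hfill$\square$

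\begin{remark}
The chain~\eqref{eq:chain} does not use the column norms. It therefore reproves \cite[Lemma~II.2]{mo}, and with $\bz=\bx-\bx^k$ it shows that~\eqref{eq:cond} suffices for OMP.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:sharp}}

The optimal constants come from using $\|\bA_j\|_2=1$ once more. Write $\delta=\delta_{K+1}$, suppose that~\eqref{eq:goal} fails, and take $j$, $\bz$ and $\bc$ as above. Rescale $\bz$ so that $\|\bz\|_2=1$ and $c_j\geq0$. The first line of~\eqref{eq:chain} gives $c_j\leq\delta$. Moreover,
$$
\|\bA\bz\|_2^2=\sum_{i\in T}z_ic_i\leq\|\bz\|_1\,c_j\leq\sqrt K\,c_j .
$$
For $K=1$ the left side equals $1$, so $\delta\geq1$, contrary to~\eqref{eq:sharp}. For $K\geq2$, let $s=\min\{1,\sqrt K/2\}$; these are the weights used in the test vectors of~\cite{kws}. By~\eqref{eq:rip},
\begin{align*}
(1-\delta)(1+s^2)&\leq\|\bA\bz-s\bA_j\|_2^2\\
&\leq(\sqrt K-2s)c_j+s^2\\
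&\leq(\sqrt K-2s)\delta+s^2 .
\end{align*}
Rearranging gives $1\leq\delta\,[\sqrt K+(1-s)^2]$. The bracket equals $1+K/4$ for $K\in\{2,3\}$ and $\sqrt K$ for $K\geq4$. This contradicts~\eqref{eq:sharp}. \hfill$\square$

For completeness, we recall the example behind \cite[Theorem~2]{wwz}, with the sign of one column changed.

\begin{example}
Let $K=2$ and $\bx=(0,1,1)'$, and choose $\bA\in\mathbb{R}^{3\times3}$ with
$$
\bA'\bA=\tfrac43\bI-\tfrac13\mathbf{1}\mathbf{1}',\qquad\mathbf{1}=(1,1,1)'.
$$
This Gram matrix has unit diagonal and eigenvalues $\frac43,\frac43,\frac13$, so $\delta_3=\frac23=1/\sqrt{K+1/4}$. Since $\bA'\by=\frac23(-1,1,1)'$, all three indices tie in the first iteration by~\eqref{eq:pyth}. If ties go to the smallest index, OLS selects $1\notin T$ and cannot recover $T$ in two iterations.
\end{example}

\section{Discussions}\label{sec:dis}

We close with two comments on the exchange argument.

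Firstly, it applies to columns of unequal norm with little loss. For such matrices, \cite[Corollary~2]{wwz} obtains the condition $\delta_{K+1}<1/(2\sqrt{K+1}+1)$ by estimating the isometry constant of the normalized matrix. Applying~\eqref{eq:chain} to the original matrix instead gains a factor of about two for large $K$.

\begin{corollary}\label{cor:general}
The conclusion of Theorem~\ref{thm:main} holds for every matrix $\bA$, normalized or not, with
$$
\delta_{K+1}<\frac{1}{\sqrt K+1}.
$$
\end{corollary}
\begin{proof}
The computation is in Appendix~\ref{app:general}.
\end{proof}

Secondly, Proposition~\ref{prop:exchange} does not involve the RIP. For unit-norm columns, any hypothesis that forces every valid first choice to lie in $T$, for every nonzero signal supported in $T$, also yields~\eqref{eq:goal}. On the other hand, the entries of $\bz$ on $T^k$ need not resemble those of $\bx$. Guarantees that depend on the signs or the decay of the entries of $\bx$ therefore do not transfer automatically.

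\appendices

\section{Proof of Lemma~\ref{lem:rip}}\label{app:rip}

By~\eqref{eq:rip}, the eigenvalues of the symmetric matrix $\bA_W'\bA_W-\bI$ lie in $[-\delta_{K+1},\delta_{K+1}]$, so its operator norm is at most $\delta_{K+1}$. It maps $\bz_W$ to $\bc_W-\bz_W$. \hfill$\square$

\section{Proof of Corollary~\ref{cor:general}}\label{app:general}

Write $\delta=\delta_{K+1}$, and suppose that~\eqref{eq:goal} fails with $j=t^{k+1}$. The selections of OLS depend only on the spans of sets of columns, so they are unaffected by normalization. Apply Proposition~\ref{prop:exchange} to the normalized matrix and undo the scaling. This gives $\bz\neq\mathbf{0}$ supported in $T$ such that $\bc=\bA'\bA\bz$ satisfies
$$
c_i^2/\|\bA_i\|_2^2\leq c_j^2/\|\bA_j\|_2^2\quad\text{for all }i .
$$
The squared column norms lie in $[1-\delta,1+\delta]$, whence
$$
\sum_{i\in T}c_i^2\leq Lc_j^2,\qquad L=K\,\frac{1+\delta}{1-\delta}.
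$$
Thus~\eqref{eq:chain} holds with $L$ in place of $K$ in its second line, and $\delta^2L\geq1-\delta^2$. This simplifies to $K\delta^2\geq(1-\delta)^2$, that is, $\delta\geq1/(\sqrt K+1)$, a contradiction. \hfill$\square$

\end{document}
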